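\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}S}
\newcommand{\dn}{\partial_{\nu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Span}{span}

\title[Robin eigenvalues in the Dirichlet limit]{A min-max proof of the expansion of Robin eigenvalues in the Dirichlet limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ognibene's first-order expansion of the Robin eigenvalues of a bounded Lipschitz set as the Robin parameter $\alpha$ tends to $+\infty$, for simple and multiple limit eigenvalues. The proof consists in completing a square on the boundary and applying the min-max principle twice. It uses no auxiliary boundary value problem, no perturbation theory and no information on the Robin eigenfunctions. On $C^{1,1}$ sets and on convex sets it improves the remainder from $O(\alpha^{-4/3})$ to the optimal $O(\alpha^{-2})$. We also deduce the accompanying estimates for the eigenfunctions, with better remainders.
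\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Let $\Omega\subseteq\R^d$, $d\geq2$, be open, bounded and Lipschitz, with outer unit normal $\nu$. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the scalar product and norm of the real space $L^2(\Omega)$, and $(\cdot,\cdot)_\partial$ and $\norm{\cdot}_\partial$ for those of $L^2(\partial\Omega)$. For $\alpha>0$, the eigenvalues of the Robin problem
\[
-\Delta u=\lambda u\quad\text{in }\Omega,\qquad \dn u+\alpha u=0\quad\text{on }\partial\Omega,
\]
counted with multiplicity, are
\begin{equation}\label{eq:minmax}
\lambda_k^\alpha=\min_{\substack{F\subseteq H^1(\Omega)\\ \dim F=k}}\ \max_{u\in F\setminus\{0\}}\frac{\norm{\nabla u}^2+\alpha\norm{u}_\partial^2}{\norm{u}^2},\qquad k\geq1.
\end{equation}
The same formula with $H^1_0(\Omega)$ in place of $H^1(\Omega)$ gives the Dirichlet eigenvalues $\lambda_k\geq\lambda_k^\alpha$. We are interested in the size of $\lambda_k-\lambda_k^\alpha$ as $\alpha\to+\infty$.

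Filinovskiy \cite{Fil} found the leading term when $\Omega$ is $C^3$ and $\lambda_k$ is simple, by differentiating in $\alpha$ and proving $H^2$ convergence of the eigenfunctions. Belgacem, BelHadjAli, BenAmor and Thabet \cite{BBBT} used resolvent expansions to reach the second order on $C^\infty$ domains, for any multiplicity.

The first-order expansion for all Lipschitz sets and all multiplicities is due to Ognibene \cite{Ogn}. His proof corrects each Dirichlet eigenfunction by the minimizer of an $\alpha$-dependent boundary torsion problem. It then analyzes this minimizer at three levels of regularity, and concludes by Colin de Verdi\`ere's lemma on small eigenvalues. An abstract theory based on correctors of this kind is developed in \cite{BORS}.

Direct variational bounds have since been used for nonlinear problems. Buttazzo and Ognibene \cite{BO} treat Robin energies with a fixed source. Barbato, Della Pietra and Masiello \cite{BDM} treat the first eigenvalue of the $p$-Laplacian on $C^{1,1}$ domains, and theirs is the argument closest to ours. For the upper bound they add to the Dirichlet eigenfunction a small multiple of an extension of its normal derivative. For the lower bound they minimize the boundary integrand pointwise. We use both devices. Their lower bound, however, passes through an auxiliary Dirichlet problem whose source depends on the Robin eigenfunction, and needs uniform H\"older estimates for the gradient of its solution.

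Here we split an arbitrary test function along the Dirichlet eigenfunctions, and observe that a \emph{fixed} amount $\beta$ of the boundary penalization controls the whole high-energy component. The remaining amount $\alpha-\beta$ is then available to complete a square. This gives Ognibene's theorem in about a page.

\subsection{Main results}

Set $\lambda_0:=0$ and fix a Dirichlet eigenvalue $\lambda$, say
\[
\lambda_{n-1}<\lambda=\lambda_n=\dots=\lambda_N<\lambda_{N+1}.
\]
Let $\{\varphi_j\}_{j\geq1}$ be an orthonormal basis of $L^2(\Omega)$ of Dirichlet eigenfunctions, with $\varphi_j$ corresponding to $\lambda_j$, and let $E:=\Span\{\varphi_n,\dots,\varphi_N\}$. The normal derivatives of these functions lie in $L^2(\partial\Omega)$, see Section~\ref{sec:facts}. We choose the basis of $E$ so that it diagonalizes the form $(\dn\varphi,\dn\psi)_\partial$:
\begin{equation}\label{eq:basis}
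(\dn\varphi_j,\dn\varphi_k)_\partial=\mu_k\delta_{jk}\quad\text{for }n\leq j,k\leq N,\qquad \mu_n\geq\dots\geq\mu_N\geq0.
\end{equation}
The size of the remainder depends on whether the following holds:
\begin{equation}\label{H}\tag{H}
\text{for every $\varphi\in E$, $\dn\varphi$ is the trace of a function in $H^1(\Omega)$.}
\end{equation}

\begin{theorem}\label{thm:main}
For $k=n,\dots,N$,
\begin{equation}\label{eq:main}
\lambda_k^\alpha=\lambda-\frac1\alpha\int_{\partial\Omega}(\dn\varphi_k)^2\ds+o\Big(\frac1\alpha\Big)\quad\text{as }\alpha\to+\infty.
\end{equation}
If \eqref{H} holds, and in particular if $\Omega$ is of class $C^{1,1}$ or convex, the remainder is $O(\alpha^{-2})$. Both remainder estimates are uniform in $k=n,\dots,N$.
\end{theorem}

This contains \cite[Theorem 1.1]{Ogn}, where the remainder is $o(\alpha^{-1})$ for Lipschitz sets, $O(\alpha^{-4/3})$ for $C^{1,1}$ sets and $O(\alpha^{-2})$ for $C^{2,1}$ sets.

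The estimates of \cite{Ogn} for the eigenfunctions can be recovered afterwards. To state them, let
\[
a_\alpha(u,v):=(\nabla u,\nabla v)+\alpha(u,v)_\partial,\qquad \norm{u}_\alpha^2:=a_\alpha(u,u),
\]
and let $\Pi_\alpha$ be the $L^2(\Omega)$-orthogonal projection onto the sum of the Robin eigenspaces of $\lambda_n^\alpha,\dots,\lambda_N^\alpha$.

\begin{theorem}\label{thm:eigenfunctions}
Let $\varphi\in E$ with $\norm{\varphi}=1$, and let $U_\alpha\in H^1(\Omega)$ be the torsion function of \cite{Ogn}, defined by
\begin{equation}\label{eq:U}
a_\alpha(U_\alpha,v)=(\dn\varphi,v)_\partial\quad\text{for all }v\in H^1(\Omega).
\end{equation}
Then $\varphi^\alpha:=\Pi_\alpha\varphi/\norm{\Pi_\alpha\varphi}$ is well defined for large $\alpha$ and, uniformly in $\varphi$,
\begin{align}
\norm{\varphi-\varphi^\alpha-U_\alpha}_\alpha^2&=O(\alpha^{-2}),\label{eq:ef1}\\
\norm{\varphi-\varphi^\alpha}_\alpha^2&=\alpha^{-1}\norm{\dn\varphi}_\partial^2+o(\alpha^{-1}).\label{eq:ef2}
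\end{align}
If \eqref{H} holds, the remainder in \eqref{eq:ef2} is $O(\alpha^{-2})$.
\end{theorem}

\subsection{Comments on the main results}

\begin{enumerate}
\item The convergence $\lambda_k^\alpha\to\lambda_k$ is not assumed, since it follows from the proof. We also do not need to know that $\mu_k>0$, so unique continuation is not used.
\item The order $\alpha^{-2}$ in Theorem~\ref{thm:main} cannot be improved in general. On the unit ball of $\R^3$ we have $\lambda_1^\alpha=t^2$, where $t\in(0,\pi)$ solves $t\cot t=1-\alpha$. Hence $\lambda_1^\alpha=\pi^2(1-\alpha^{-1})^2+O(\alpha^{-3})$.
\item In \cite{Ogn}, estimate \eqref{eq:ef1} is proved for $C^{1,1}$ sets, with $o(\alpha^{-1})$ for Lipschitz sets. The remainder given there in \eqref{eq:ef2} is $O(\alpha^{-4/3})$ for $C^{1,1}$ sets and $O(\alpha^{-3/2})$ for $C^{2,1}$ sets.
\item Splitting a form along a finite-dimensional subspace is the classical idea behind Schur complements; see \cite{Gru} for its use in large coupling limits. Lemma~\ref{lem:beta} is a standard type of statement in penalty methods, going back to Finsler's lemma for matrices. A related min-max comparison with the Dirichlet spectrum appears in \cite[Section 4]{HI}.
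\end{enumerate}

\subsection{Sobolev regularity and integration by parts}\label{sec:facts}

Besides the min-max principle, we use three textbook facts.
\begin{itemize}
\item[(F1)] The embedding $H^1(\Omega)\subseteq L^2(\Omega)$ is compact. The trace map $H^1(\Omega)\to L^2(\partial\Omega)$ is bounded, has kernel $H^1_0(\Omega)$ and has dense range. See \cite[Chapter 3]{McL}.
\item[(F2)] If $z\in H^1_0(\Omega)$ and $\Delta z\in L^2(\Omega)$, then $\dn z\in L^2(\partial\Omega)$ and
\begin{equation}\label{eq:green}
(\nabla z,\nabla v)=(-\Delta z,v)+(\dn z,v)_\partial\quad\text{for all }v\in H^1(\Omega).
\end{equation}
Moreover $\norm{\dn z}_\partial\leq C_\Omega\norm{\Delta z}$. This is due to Ne\v cas, see \cite[Theorem 4.24]{McL}.
\item[(F3)] If $\Omega$ is of class $C^{1,1}$ or convex, then $E\subseteq H^2(\Omega)$. See \cite[Theorems 2.4.2.5 and 3.2.1.2]{Gri}.
\end{itemize}
For Theorem~\ref{thm:main}, (F2) serves only to say that the elements of $E$ have a normal derivative in $L^2(\partial\Omega)$, in the sense of \eqref{eq:green}. As in \cite{Ogn}, this is already needed to state \eqref{eq:main}.

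\section{Sketch of the proof}

If we perturb $\varphi\in E$ by a function $w$, the Robin form shifted by $\lambda$ takes the value
\[
\int_\Omega\big(|\nabla w|^2-\lambda w^2\big)\dx+\int_{\partial\Omega}\big(\alpha w^2+2w\,\dn\varphi\big)\ds.
\]
The boundary integrand is smallest at $w=-\dn\varphi/\alpha$, where it equals $-(\dn\varphi)^2/\alpha$. This is the correction in \eqref{eq:main}, so it remains to check that the integral over $\Omega$ is harmless.

For the lower bound we may take $w$ orthogonal to $\varphi_1,\dots,\varphi_N$. That integral is then at least $-\beta\norm{w}_\partial^2$ for a fixed $\beta$, which only turns $\alpha$ into $\alpha-\beta$. For the upper bound we take $w=-v/\alpha$, where $v$ does not depend on $\alpha$ and has trace close to $\dn\varphi$. That integral is then $O(\alpha^{-2})$.

\section{Preliminaries on the shifted form}

For $u\in H^1(\Omega)$ let
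\[
q(u):=\norm{\nabla u}^2-\lambda\norm{u}^2,\qquad q_\alpha(u):=q(u)+\alpha\norm{u}_\partial^2.
\]
By \eqref{eq:minmax}, $\lambda_k^\alpha-\lambda$ is the $k$-th min-max value of $q_\alpha(u)/\norm{u}^2$.

Let $\varphi\in E$ and $w\in H^1(\Omega)$. Then $\varphi$ has zero trace, $q(\varphi)=0$, and \eqref{eq:green} reads $(\nabla\varphi,\nabla w)-\lambda(\varphi,w)=(\dn\varphi,w)_\partial$. Therefore
\begin{align}
q_\alpha(\varphi+w)&=q(w)+\alpha\norm{w}_\partial^2+2(\dn\varphi,w)_\partial\label{eq:id1}\\
&=q(w)+\frac1\alpha\norm{\alpha w+\dn\varphi}_\partial^2-\frac1\alpha\norm{\dn\varphi}_\partial^2.\label{eq:id2}
\end{align}
We also need one property of the space
\[
W:=\{w\in H^1(\Omega)\colon (w,\varphi_j)=0\text{ for }j=1,\dots,N\}.
\]

\begin{lemma}\label{lem:beta}
There is $\beta>0$ such that $q(w)\geq-\beta\norm{w}_\partial^2$ for all $w\in W$.
\end{lemma}

\begin{proof}
Otherwise, for every integer $\ell\geq1$ there is $w_\ell\in W$ with $\norm{w_\ell}=1$ and $\norm{\nabla w_\ell}^2+\ell\norm{w_\ell}_\partial^2<\lambda$. By (F1), a subsequence converges weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$ to some $w\in W$ with $\norm{w}=1$, $\norm{\nabla w}^2\leq\lambda$ and zero trace. But then $w\in H^1_0(\Omega)$ is orthogonal to $\varphi_1,\dots,\varphi_N$, so $\norm{\nabla w}^2\geq\lambda_{N+1}>\lambda$, a contradiction.
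\end{proof}

\section{Quantitative estimates}

Fix $k\in\{n,\dots,N\}$. We begin with the bound from below.

\begin{proposition}[Lower bound]\label{prop:lower}
For all $\alpha>\beta$,
\[
\lambda_k^\alpha\geq\lambda-\frac{\mu_k}{\alpha-\beta}.
\]
\end{proposition}

\begin{proof}
Every $k$-dimensional subspace of $H^1(\Omega)$ contains a function $u$ with $\norm{u}=1$ that is orthogonal in $L^2(\Omega)$ to $\varphi_1,\dots,\varphi_{k-1}$. Write $u=\varphi+w$ with $\varphi\in\Span\{\varphi_k,\dots,\varphi_N\}$ and $w\in W$. By \eqref{eq:basis}, $\norm{\dn\varphi}_\partial^2\leq\mu_k\norm{\varphi}^2\leq\mu_k$. Hence \eqref{eq:id1} and Lemma~\ref{lem:beta} give
\[
q_\alpha(u)\geq(\alpha-\beta)\norm{w}_\partial^2+2(\dn\varphi,w)_\partial\geq-\frac{\norm{\dn\varphi}_\partial^2}{\alpha-\beta}\geq-\frac{\mu_k}{\alpha-\beta}.
\]
The claim follows from \eqref{eq:minmax}.
\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
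For every $\eps>0$ there is $C_\eps>0$ such that, for all large $\alpha$,
\[
\lambda_k^\alpha\leq\lambda-\frac{\mu_k-\eps}{\alpha}+\frac{C_\eps}{\alpha^2}.
\]
If \eqref{H} holds, the same is true with $\eps=0$.
\end{proposition}

\begin{proof}
Since traces are dense in $L^2(\partial\Omega)$, there are $v_n,\dots,v_N\in H^1(\Omega)$ with $\sum_j\norm{v_j-\dn\varphi_j}_\partial^2\leq\eps$. Under \eqref{H} this is possible with $\eps=0$. Subtracting a combination of $\varphi_1,\dots,\varphi_N$ does not change a trace, so we may assume $v_j\in W$. By the Cauchy--Schwarz inequality, the linear map $V\colon E\to W$ with $V\varphi_j=v_j$ satisfies
\begin{equation}\label{eq:V}
\norm{V\varphi-\dn\varphi}_\partial^2\leq\eps\norm{\varphi}^2\quad\text{for all }\varphi\in E.
\end{equation}

We test \eqref{eq:minmax} with the functions
\[
u=\varphi+\psi-\frac1\alpha V\varphi,\qquad \varphi\in\Span\{\varphi_n,\dots,\varphi_k\},\quad \psi\in\Span\{\varphi_1,\dots,\varphi_{n-1}\}.
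\]
The three summands are orthogonal in $L^2(\Omega)$, so these functions form a space of dimension $k$. Put $w:=\psi-V\varphi/\alpha$. On $\partial\Omega$ we have $\alpha w=-V\varphi$, and $\norm{\dn\varphi}_\partial^2\geq\mu_k\norm{\varphi}^2$ by \eqref{eq:basis}. Thus \eqref{eq:id2} and \eqref{eq:V} give
\[
q_\alpha(u)\leq q(w)-\frac{\mu_k-\eps}{\alpha}\norm{\varphi}^2.
\]
Next, $q(\psi)\leq-\gamma\norm{\psi}^2$ with $\gamma:=\lambda-\lambda_{n-1}>0$. By finite dimensionality, the $H^1$ norms of $\psi$ and $V\varphi$ are at most constant multiples of $\norm{\psi}$ and $\norm{\varphi}$ respectively. Since $\norm{u}^2=\norm{\varphi}^2+\norm{w}^2$, we obtain for $\alpha\geq1$
\begin{align*}
q_\alpha(u)+\frac{\mu_k-\eps}{\alpha}\norm{u}^2&\leq q(w)+\frac{\mu_k}{\alpha}\norm{w}^2\\
&\leq-\Big(\gamma-\frac{\mu_k}{\alpha}\Big)\norm{\psi}^2+\frac{C}{\alpha}\norm{\psi}\norm{\varphi}+\frac{C}{\alpha^2}\norm{\varphi}^2,
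\end{align*}
where $C$ depends on $V$ but not on $\alpha$ or $u$. If also $\alpha\geq2\mu_k/\gamma$, Young's inequality bounds the last line by $C_\eps\alpha^{-2}\norm{\varphi}^2\leq C_\eps\alpha^{-2}\norm{u}^2$, with $C_\eps:=C+C^2/(2\gamma)$. The claim follows from \eqref{eq:minmax}.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:lower} and~\ref{prop:upper}, for every $\eps>0$ and all large $\alpha$,
\[
-\frac{\beta\mu_k}{\alpha(\alpha-\beta)}\leq\lambda_k^\alpha-\lambda+\frac{\mu_k}{\alpha}\leq\frac{\eps}{\alpha}+\frac{C_\eps}{\alpha^2}.
\]
Multiplying by $\alpha$ and letting first $\alpha\to+\infty$ and then $\eps\to0$ proves \eqref{eq:main}. Under \eqref{H} we take $\eps=0$ and get the remainder $O(\alpha^{-2})$. Uniformity holds because $k$ takes finitely many values.

If $\Omega$ is of class $C^{1,1}$, then $\nu$ is Lipschitz and extends to a Lipschitz field $\tilde\nu$ on $\overline\Omega$. For $\varphi\in E$, the function $\tilde\nu\cdot\nabla\varphi$ lies in $H^1(\Omega)$ by (F3) and has trace $\dn\varphi$, so \eqref{H} holds. For convex sets, \eqref{H} follows from (F3) and Lemma~\ref{lem:H2}.
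\end{proof}

We now pass from the eigenvalues to the eigenfunctions.

\begin{proof}[Proof of Theorem~\ref{thm:eigenfunctions}]
Write $f:=\dn\varphi$ and $U:=U_\alpha$. Throughout, $\alpha$ is large and $C$ is independent of $\alpha$ and $\varphi$. Note that $\norm{f}_\partial^2\leq\mu_n$.

\smallskip
\noindent\textbf{Step 1: the size of $U$.}
By \eqref{eq:U}, $\alpha\norm{U}_\partial^2\leq\norm{U}_\alpha^2=(f,U)_\partial$. Hence $\norm{U}_\partial\leq\norm{f}_\partial/\alpha$ and $\norm{U}_\alpha^2\leq\norm{f}_\partial^2/\alpha$. With $V$ as in \eqref{eq:V}, expanding $\norm{U-V\varphi/\alpha}_\alpha^2\geq0$ by means of \eqref{eq:U} gives
\begin{equation}\label{eq:T}
0\leq\frac{\norm{f}_\partial^2}{\alpha}-\norm{U}_\alpha^2\leq\frac{\norm{V\varphi-f}_\partial^2}{\alpha}+\frac{\norm{\nabla V\varphi}^2}{\alpha^2}\leq\frac\eps\alpha+\frac{C'_\eps}{\alpha^2}.
\end{equation}
Now let $z\in H^1_0(\Omega)$ solve $-\Delta z=U$. By \eqref{eq:U}, $(\nabla z,\nabla U)=0$. So (F2) yields $\norm{U}^2=-(\dn z,U)_\partial\leq C\norm{U}\norm{U}_\partial$, and therefore $\norm{U}\leq C/\alpha$.

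\smallskip
\noindent\textbf{Step 2: the $L^2$ distance.}
By \eqref{eq:green} and \eqref{eq:U},
\begin{equation}\label{eq:h}
a_\alpha(\varphi-U,v)=\lambda(\varphi,v)\quad\text{for all }v\in H^1(\Omega).
\end{equation}
Let $\{u_j\}$ be an orthonormal basis of $L^2(\Omega)$ of Robin eigenfunctions, with eigenvalues $\lambda_j^\alpha$. Taking $v=u_j$ gives
\[
(U,u_j)=(1-\lambda/\lambda_j^\alpha)(\varphi,u_j).
\]
For $j<n$ we have $\lambda_j^\alpha\leq\lambda_{n-1}<\lambda$. For $j>N$ we have $\lambda_j^\alpha\geq\lambda_{N+1}^\alpha$, which tends to $\lambda_{N+1}>\lambda$ by Theorem~\ref{thm:main}. So $|1-\lambda/\lambda_j^\alpha|\geq1/C$ for all $j\notin\{n,\dots,N\}$, and Parseval's identity gives $\norm{\varphi-\Pi_\alpha\varphi}\leq C\norm{U}$. Thus $\Pi_\alpha\varphi\neq0$ and
\[
\norm{\varphi-\varphi^\alpha}\leq2\norm{\varphi-\Pi_\alpha\varphi}\leq C/\alpha.
\]

\smallskip
\noindent\textbf{Step 3: the energy distance.}
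Let $r:=\varphi-\varphi^\alpha-U$, so that $\norm{r}\leq C/\alpha$. Since $\varphi^\alpha\in\Span\{u_n,\dots,u_N\}$, equation \eqref{eq:h} gives
\[
a_\alpha(r,v)=(g,v)\quad\text{for all }v\in H^1(\Omega),\qquad g:=\lambda(\varphi-\varphi^\alpha)+(\Delta+\lambda)\varphi^\alpha.
\]
We have $\norm{(\Delta+\lambda)\varphi^\alpha}\leq\lambda-\lambda_n^\alpha$, so $\norm{g}\leq C/\alpha$ by Step 2 and Theorem~\ref{thm:main}. The choice $v=r$ proves \eqref{eq:ef1}. The choice $v=U$ gives $|a_\alpha(r,U)|\leq C/\alpha^2$, whence
\[
\norm{\varphi-\varphi^\alpha}_\alpha^2=\norm{U+r}_\alpha^2=\norm{U}_\alpha^2+O(\alpha^{-2}).
\]
The remaining claims follow from \eqref{eq:T}, where $\eps>0$ is arbitrary and $\eps=0$ is allowed under \eqref{H}.
\end{proof}

\appendix

\section{Regularity of normal derivatives}

The following lemma shows that \eqref{H} holds whenever $E\subseteq H^2(\Omega)$, even if $\nu$ is discontinuous. We used it only for convex sets.

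\begin{lemma}\label{lem:H2}
If $\Omega$ is bounded and Lipschitz and $\varphi\in H^2(\Omega)\cap H^1_0(\Omega)$, then $f:=\dn\varphi$ is the trace of a function in $H^1(\Omega)$.
\end{lemma}

\begin{proof}
For $\eta\in C^\infty(\overline\Omega)$, the divergence theorem gives
\[
\int_{\partial\Omega}(\nu_i\partial_j\varphi-\nu_j\partial_i\varphi)\,\eta\ds=\int_\Omega(\partial_j\varphi\,\partial_i\eta-\partial_i\varphi\,\partial_j\eta)\dx.
\]
The right-hand side vanishes for $\varphi\in C_c^\infty(\Omega)$, hence for $\varphi\in H^1_0(\Omega)$. So the trace of $\nabla\varphi$ is $f\nu$. By \cite[Lemma 1.5.1.9]{Gri}, there is a field $h\in C^\infty(\overline\Omega;\R^d)$ with $h\cdot\nu\geq1$ a.e.\ on $\partial\Omega$. Set
\[
v:=\max\big\{-|\nabla\varphi|,\ \min\{|\nabla\varphi|,\ h\cdot\nabla\varphi\}\big\}.
\]
Composition with a Lipschitz map preserves $H^1$ and commutes with the trace. Hence $v\in H^1(\Omega)$, and its trace is $\max\{-|f|,\min\{|f|,(h\cdot\nu)f\}\}=f$.
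\end{proof}

\end{document}
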